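\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Clopen Values of Measures on Stationary Bratteli Diagrams: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be an ergodic tail-invariant probability measure on an aperiodic stationary Bratteli diagram. Bezuglyi and Karpel proved that the measures of clopen sets are exactly the points of $[0,1]$ lying in an explicit subgroup of $\mathbb R$. We give a short proof of this theorem, based on division with remainder and on Perron's theorem for one primitive matrix. Rational and irrational eigenvalues are treated together. Their criterion of goodness follows from the same argument. We also give a direct construction for their theorem that a good measure has homeomorphic copies on stationary diagrams with any prescribed number of minimal components.
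\end{abstract}

\section{Introduction}

This paper concerns the question of when a homeomorphism of Cantor sets carries one Borel probability measure to another. Measures related in this way are called \textit{homeomorphic}. On a cube, Oxtoby and Ulam \cite{OU} found a simple description of the measures homeomorphic to Lebesgue measure. On a Cantor set there is an arithmetic obstruction, the set $S(\mu)$ of values that $\mu$ takes on clopen sets. Akin \cite{Akin} singled out the class of \textit{good} measures, within which this is the only obstruction.

The ergodic tail-invariant probability measures on a stationary Bratteli diagram were determined in \cite{BKMS}. Each is given by a class $\alpha$ of vertices, an eigenvalue $\lambda$ and a non-negative eigenvector $x$. Bezuglyi and Karpel \cite{BK} studied these measures up to homeomorphism. Their central result \cite[Theorem 3.2]{BK} is the formula
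\begin{equation}\label{main}
S(\mu)=\Bigl(\bigcup_{N\geq 0}\lambda^{-N}H\Bigr)\cap[0,1],
\end{equation}
where $H$ is the additive group generated by the entries of $x$. From it they derived a criterion of goodness \cite[Theorem 3.5]{BK}. They then showed that a good measure has homeomorphic copies on infinitely many stationary diagrams, no two of which are orbit equivalent \cite[Theorem 4.1]{BK}. We reprove all three theorems in full.

The proof of (\ref{main}) in \cite{BK} has two parts. For rational $\lambda$, a linear Diophantine equation is solved within prescribed bounds. For irrational $\lambda$, numbers are written in a basis of $\mathbb Q(\lambda)$, and the real and complex eigenvectors of a companion matrix are used to show that certain lattice points fill a strip between two hyperplanes. The construction of homeomorphic copies splits into the same two cases, and the second uses a vector version of the Frobenius problem. None of this is needed below.

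Our argument is as follows. Let $t\in(0,1)$ belong to the group in (\ref{main}). Division with remainder produces a small clopen set $U$ such that $t-\mu(U)$ is an integer combination of measures of cylinders ending in $\alpha$. Perron's theorem then produces a clopen set of measure $t-\mu(U)$ in the complement of $U$.

The ingredients have precedents. Lemma \ref{index} is a form of \cite[Lemma 3.3(2)]{BK}, and coefficients are reduced modulo an integer in the last step of the irrational case in \cite{BK}. The approximation of a clopen set by cylinders ending in $\alpha$ occurs in \cite[Lemma 3.4]{BK}, whose proof relies on (\ref{main}). Lemma \ref{fill} is essentially the fact, noted by Karpel \cite[Section 4]{K2}, that $\mu$ is good on the open set of paths which enter $\alpha$. We prove it by the usual positivity argument for stationary dimension groups (see \cite{Effros}, and \cite{GW} for minimal systems). What we add is the observation that these two lemmas have short direct proofs, and that they imply (\ref{main}) as soon as the remainder is set aside as a clopen set.

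Later work treats infinite measures \cite{K1} and traces on dimension groups \cite{BH,H}; see also the survey \cite{BK2}. In particular, the formulation of goodness as an equality of value groups, used in Theorem \ref{good}, has general counterparts in \cite[Proposition 4.2]{BH} and \cite[Proposition 1.1]{H}. Those criteria concern goodness, whereas (\ref{main}) also covers measures that are not good. We know of no proof of (\ref{main}) in this generality other than that of \cite{BK}.

Section \ref{prelim} fixes the setting and states the three results that we quote: the description of ergodic measures, Perron's theorem, and Akin's theorem. The last is used only in Section \ref{homeo}, and no result of \cite{BK} is assumed. Section \ref{values} contains the proofs of (\ref{main}) and of the criterion of goodness. In Section \ref{homeo} we construct the homeomorphic copies. The final section has two examples.

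\section{Preliminaries: Measures and Stationary Diagrams}\label{prelim}

\textbf{2.1. Good measures.} For a Borel probability measure $\mu$ on a Cantor set $X$, put $S(\mu)=\{\mu(U): U\subset X \mbox{ clopen}\}$. This set is \textit{group-like} if it is the intersection of $[0,1]$ with an additive subgroup of $\mathbb R$. Suppose that $\mu$ has no atoms and has support $X$. Then $\mu$ is \textit{good} if, for all clopen $U,V$ with $\mu(U)<\mu(V)$, some clopen subset of $V$ has measure $\mu(U)$.

\begin{thm}[{\cite[Theorem 2.9]{Akin}}]\label{akin}
Two good probability measures $\mu,\nu$ on Cantor sets with $S(\mu)=S(\nu)$ are homeomorphic.
\end{thm}

\textbf{2.2. Bratteli diagrams.} A \textit{stationary Bratteli diagram} $B$ consists of a root and of levels $N=0,1,2,\ldots$, each a copy of one finite set of vertices. The root is joined to every vertex of level $0$ by a finite positive number of edges. There are $a_{ij}$ edges from vertex $i$ of level $N$ to vertex $j$ of level $N+1$, where $A=(a_{ij})$ has no zero row or column. Thus $A$ is the transpose of the incidence matrix, and our level $N$ is level $N+1$ of \cite{BK}.

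Let $X_B$ be the compact space of infinite paths from the root. A path from the root to vertex $i$ of level $N$ determines an \textit{$N$-cylinder of type $i$}, namely the set of its infinite extensions. We write $h_i^{(N)}$ for the number of these cylinders, so that $h^{(N)}=h^{(0)}A^N$ as row vectors. A clopen set is a union of $N$-cylinders for every large $N$.

The \textit{tail equivalence relation} $\mathcal R$ relates paths that differ in finitely many edges. A measure is \textit{invariant} if cylinders of the same level and type have equal measure. Throughout, $\mathcal R$ is \textit{aperiodic}, meaning that all its classes are infinite. This is the standing assumption of \cite{BKMS}, whose setting is adopted in \cite{BK}. Formula (\ref{main}) can fail without it (Example 2).

Two vertices are in the same \textit{class} if they are equal or if each leads to the other in the directed graph of $A$. A class $\alpha$ determines a diagonal block $A_\alpha$ of $A$, with spectral radius $\rho(A_\alpha)$. As in \cite{BKMS,BK}, we telescope the diagram so that every non-zero $A_\alpha$ is primitive. This replaces $A$ by a power and changes neither $X_B$ nor $\mathcal R$. The class $\alpha$ is \textit{distinguished} if $\rho(A_\alpha)>\rho(A_\beta)$ for every other class $\beta$ that leads to $\alpha$.

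\begin{thm}[{\cite[Section 3]{BKMS}}]\label{bkms}
The ergodic invariant probability measures on $X_B$ correspond bijectively to the distinguished classes. The measure of the class $\alpha$ gives mass $\lambda^{-N}x_i$ to each $N$-cylinder of type $i$. Here $\lambda=\rho(A_\alpha)$, and $x$ is the unique non-negative column such that $Ax=\lambda x$, $h^{(0)}x=1$, and $x_i>0$ exactly when $i$ leads to $\alpha$.
\end{thm}

\textbf{2.3. Restriction to the support.} Fix $\mu,\alpha,\lambda,x$ as in Theorem \ref{bkms}. Following \cite{BK}, we regard $\mu$ as a measure on its support $X$. This amounts to deleting the vertices with $x_i=0$. It changes neither $S(\mu)$ nor the remaining numbers $h_i^{(N)}$, since no edge goes from a deleted vertex to a remaining one.

Number the remaining vertices $1,\ldots,n$ so that $\alpha=\{m+1,\ldots,n\}$. All of them lead to $\alpha$, so no edge leaves $\alpha$. Hence
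\begin{equation}\label{block}
A=\begin{pmatrix} C&E\\ 0&P\end{pmatrix},\qquad
x=\begin{pmatrix} x'\\ y\end{pmatrix}>0,\qquad
Py=\lambda y,\qquad \rho(C)<\lambda,
\end{equation}
where $P=A_\alpha$ is primitive and $y=(x_{m+1},\ldots,x_n)^T$. If $m=0$, then $C$, $E$ and $x'$ are absent. We need three standard facts.

\smallskip
(a) \textit{Each $h_i^{(N)}$ tends to infinity, and $\lambda>1$.} If a path passes through vertex $i$ of level $N$, then $h_i^{(N)}$ counts the paths that agree with it after level $N$. By aperiodicity, this count increases to infinity along every path. For a given $q$, the open sets on which it exceeds $q$ therefore increase with $N$ and cover $X$. By compactness they equal $X$ for all large $N$. It follows also that $\lambda^N=h^{(N)}x\to\infty$. In particular, $\mu$ has no atoms and $X$ is a Cantor set.

\smallskip
(b) \textit{The total measure of the $N$-cylinders with types outside $\alpha$ tends to $0$.} By (\ref{block}) this measure is $(h_1^{(0)},\ldots,h_m^{(0)})(C/\lambda)^Nx'$, and $\rho(C/\lambda)<1$.

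\smallskip
(c) \textit{If $v$ is a real row with $vy>0$, then all entries of $vP^M$ tend to $+\infty$ as $M\to\infty$.} Indeed, Perron's theorem for primitive matrices \cite[Theorem 4.5.12]{LM} says that $\lambda^{-M}P^M\to y\ell$, where $\ell$ is a strictly positive row. Thus $\lambda^{-M}vP^M\to(vy)\ell$.

\section{Clopen Values and Goodness on Stationary Diagrams}\label{values}

In this section we compute $S(\mu)$ and then decide when $\mu$ is good.
\medskip

\textbf{3.1. The clopen values set.} Put
$$
H=\sum_{i=1}^n\mathbb Zx_i,\qquad H_\alpha=\sum_{j\in\alpha}\mathbb Zx_j,\qquad
G=\bigcup_{N\geq0}\lambda^{-N}H,\qquad G_\alpha=\bigcup_{N\geq0}\lambda^{-N}H_\alpha .
$$
The equations $Ax=\lambda x$ and $Py=\lambda y$ give $\lambda H\subset H$ and $\lambda H_\alpha\subset H_\alpha$. So both unions are increasing, and $G_\alpha\subset G$ are groups.

\begin{lemm}\label{index}
There is an integer $q\geq1$ with $qH\subset H_\alpha$.
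\end{lemm}

\noindent\textbf{Proof.}
Let $L$ be the rational span of the entries of $y$. Since $\lambda L\subset L$, the space $L$ is closed under multiplication by $\mathbb Q[\lambda]$, which is a field because $\lambda$ is algebraic. By (\ref{block}) we have $x'=(\lambda I-C)^{-1}Ey$, and the matrix $(\lambda I-C)^{-1}E$ has its entries in this field. Hence $x_1,\ldots,x_m\in L$, and it remains to clear denominators.
\hfill$\blacksquare$

\begin{lemm}\label{fill}
If $V\subset X$ is clopen, $t\in G_\alpha$ and $0<t<\mu(V)$, then $V$ has a clopen subset of measure $t$.
\end{lemm}

\noindent\textbf{Proof.}
For every large $N$, the set $V$ is a union of $N$-cylinders and $t=\lambda^{-N}vy$ for some integer row $v$. Let the row $u=(u_j)_{j\in\alpha}$ count the $N$-cylinders of type $j$ in $V$. By (b), we can fix $N$ so large that $\lambda^{-N}uy>t$. Then $vy>0$ and $(u-v)y>0$, so (c) gives an $M$ with
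$$
0\leq vP^M\leq uP^M
$$
entrywise. For each $j\in\alpha$, the set $V$ contains at least $(uP^M)_j$ cylinders of level $N+M$ and type $j$. Select $(vP^M)_j$ of them. The union of the selected cylinders has measure $\lambda^{-N-M}vP^My=t$.
\hfill$\blacksquare$

\begin{thm}\label{grouplike}
Let $\mu$ be an ergodic invariant probability measure on a stationary Bratteli diagram. Then $S(\mu)=G\cap[0,1]$. In particular, $S(\mu)$ is group-like.
\end{thm}

\noindent\textbf{Proof.}
Cylinders have their measures in $G$, so $S(\mu)\subset G\cap[0,1]$. Also $0,1\in S(\mu)$. Let $t\in G$ with $0<t<1$, and take $q$ from Lemma \ref{index}. By (a), there is an $N$ such that
$$
t\in\lambda^{-N}H,\qquad h_i^{(N)}\geq q\ \mbox{ for all } i,\qquad q\lambda^{-N}(x_1+\cdots+x_n)<t .
$$
Write $t=\lambda^{-N}\sum_ik_ix_i$ with $k_i\in\mathbb Z$, and let $r_i\in\{0,\ldots,q-1\}$ be the remainder of $k_i$ modulo $q$. Form a clopen set $U$ by taking, for each $i$, exactly $r_i$ of the $N$-cylinders of type $i$. Then $\mu(U)<t$, and
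$$
t-\mu(U)=\lambda^{-N}\sum_i(k_i-r_i)x_i\in\lambda^{-N}qH\subset G_\alpha .
$$
Since $0<t-\mu(U)<\mu(X\setminus U)$, Lemma \ref{fill} gives a clopen set $W\subset X\setminus U$ of measure $t-\mu(U)$. Thus $\mu(U\cup W)=t$.
\hfill$\blacksquare$
\medskip

\textbf{3.2. The criterion of goodness.} Only Lemma \ref{fill} is needed here.

\begin{thm}\label{good}
For $\mu$ as above, the following are equivalent:

(i) $\mu$ is good;

(ii) $G=G_\alpha$;

(iii) $\lambda^Rx_1,\ldots,\lambda^Rx_m\in H_\alpha$ for some $R\in\mathbb N$.

\noindent If $S(\mu)\subset\mathbb Q$ and $x_i=p_i/d$, where $d$ is the least common denominator, then $\mu$ is good if and only if $\gcd(p_{m+1},\ldots,p_n)$ divides a power of $\lambda$.
\end{thm}

\noindent\textbf{Proof.}
Conditions (ii) and (iii) both say that $x_1,\ldots,x_m\in G_\alpha$. Since $S(\mu)\subset G$, Lemma \ref{fill} shows that (ii) implies (i).

Assume (i), and let $V$ be a cylinder whose type is in $\alpha$. No edge leaves $\alpha$, so every clopen subset of $V$ has its measure in $G_\alpha$. For all large $N$, every $N$-cylinder has measure less than $\mu(V)$. By goodness, $\lambda^{-N}x_i\in G_\alpha$ for all $i$ and all such $N$, which gives (ii).

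In the rational case $\lambda$ is a rational algebraic integer, hence an integer. From $\sum_ih_i^{(0)}p_i=d$ and the minimality of $d$ we get $\gcd(p_1,\ldots,p_n)=1$. Thus $H=\frac1d\mathbb Z$ and $H_\alpha=\frac gd\mathbb Z$, where $g=\gcd(p_{m+1},\ldots,p_n)$. Condition (iii) says that $\lambda^RH\subset H_\alpha$, that is, $g\mid\lambda^R$.
\hfill$\blacksquare$

\section{Homeomorphic Copies of a Good Measure}\label{homeo}

A \textit{minimal component} of a diagram is a minimal non-empty closed $\mathcal R$-invariant set of paths. Two diagrams are \textit{topologically orbit equivalent} if a homeomorphism of their path spaces maps tail classes onto tail classes. Such a homeomorphism preserves the number of minimal components other than the whole space.

We construct the new diagrams by making several copies of each vertex of $\alpha$ and sharing out the edges among the copies. This is a variant of the state splitting of symbolic dynamics \cite{LM}. The use of $2$-odometers as minimal components comes from the rational case of \cite[Theorem 4.1]{BK}.

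\begin{thm}\label{copies}
Let $\mu$ be a good ergodic invariant probability measure on a stationary Bratteli diagram. For every $k\geq0$ there is a stationary diagram $B_k$ with a good ergodic invariant probability measure $\mu_k$ homeomorphic to $\mu$. The diagram $B_0$ is simple, and for $k\geq1$ the diagram $B_k$ is non-simple and has exactly $k$ minimal components. No two of these diagrams are topologically orbit equivalent.
\end{thm}

\noindent\textbf{Proof.}
Fix $k$. By Theorem \ref{good} we have $1\in G=G_\alpha$, so $1=\lambda^{-N}wy$ for some $N$ and some integer row $w$. The pair $(w,N)$ may be replaced by $(wP,N+1)$. By (c), we may therefore assume that $w_j\geq k+2$ for all $j\in\alpha$.

Take a finite set $\Omega$ and a map $\tau\colon\Omega\to\alpha$ with $|\tau^{-1}(j)|=w_j$. The numbers
$$
z_a=\lambda^{-N}x_{\tau(a)},\qquad a\in\Omega,
$$
form a positive probability vector $z$. Choose $D\subset\Omega$ with $|D|=k$ and put $\Omega'=\Omega\setminus D$. Then $\tau(\Omega')=\alpha$. Choose $M$ so that all entries of $P^M$ are at least $|\Omega|+2$. In particular, $\lambda^M>2$.

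The diagram $B_k$ has vertex set $\Omega$ at each level, and one edge from the root to each vertex of level $0$. For $a\in\Omega$ and $j\in\alpha$, draw $(P^M)_{\tau(a),j}$ edges from $a$ to the vertices in $\tau^{-1}(j)$, as follows. If $a\in D$ and $j=\tau(a)$, send two of them to $a$. Send all other edges to $\tau^{-1}(j)\cap\Omega'$, with at least one to each vertex of this non-empty set. The choice of $M$ makes this possible. With $D$ listed first, the matrix of $B_k$ is
$$
Q=\begin{pmatrix}2I_k&E'\\0&P'\end{pmatrix},
$$
where all entries of $E'$ and $P'$ are positive. By construction,
$$
(Qz)_a=\lambda^{-N}\sum_{j\in\alpha}(P^M)_{\tau(a),j}\,x_j=\lambda^Mz_a .
$$

Every column sum of $Q$ is at least $2$, so $B_k$ is aperiodic. The restriction of $z$ to $\Omega'$ is a positive eigenvector of $P'$. Hence $\rho(P')=\lambda^M>2$, and $\Omega'$ is a distinguished class. By Theorem \ref{bkms}, the vector $z$ defines an ergodic invariant probability measure $\mu_k$ of full support.

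Since $\tau(\Omega')=\alpha$, the families $(z_a)_{a\in\Omega}$ and $(z_a)_{a\in\Omega'}$ generate the same group $\lambda^{-N}H_\alpha$. So $\mu_k$ is good by Theorem \ref{good}, and Theorem \ref{grouplike} gives
$$
S(\mu_k)=\Bigl(\bigcup_{r\geq0}\lambda^{-Mr-N}H_\alpha\Bigr)\cap[0,1]=G_\alpha\cap[0,1]=S(\mu).
$$
By Theorem \ref{akin}, the measures $\mu_k$ and $\mu$ are homeomorphic.

It remains to count the minimal components. For $a\in D$, the paths that stay at $a$ form a minimal component, and it is a proper subset of the path space. Any other path eventually stays in $\Omega'$. Its tail class is dense, because each vertex is joined to all vertices of $\Omega'$ on the next level. Thus $B_k$ has exactly $k$ proper minimal components, and its whole path space is minimal only when $k=0$.
\hfill$\blacksquare$

\section{Examples}

In both examples the root is joined to each vertex of level $0$ by one edge.
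\medskip

\textbf{Example 1.} We illustrate Theorem \ref{grouplike} with a measure from \cite[Example 3]{BK}. Let
$$
A=\begin{pmatrix}2&1&1\\0&4&1\\0&1&4\end{pmatrix},\qquad \lambda=5,\qquad x=\tfrac18(2,3,3)^T,\qquad \alpha=\{2,3\}.
$$
Here $H=\frac18\mathbb Z$ and $H_\alpha=\frac38\mathbb Z$, so we can take $q=3$. The number $t=\frac12$ lies in $G$ but not in $G_\alpha$, and so $\mu$ is not good. At level $1$ there are two cylinders of type $1$, each of measure $\frac2{40}$, and twelve cylinders with types in $\alpha$, each of measure $\frac3{40}$. Write $t=10\cdot\frac2{40}$. The remainder of $10$ modulo $3$ is $1$, so we take for $U$ one cylinder of type $1$. The difference $t-\mu(U)=\frac{18}{40}$ lies in $G_\alpha$, and it is the measure of six cylinders with types in $\alpha$.
\medskip

\textbf{Example 2.} Aperiodicity supplies the cylinders from which $U$ is formed, and it cannot be omitted. Let
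$$
A=\begin{pmatrix}1&1\\0&4\end{pmatrix},\qquad\lambda=4,\qquad x=\tfrac14(1,3)^T .
$$
The path space is a Cantor set, and $x$ defines a non-atomic invariant measure $\mu$ of full support. However, $h_1^{(N)}=1$ for all $N$, and the path that stays at vertex $1$ is alone in its tail class. A union of $N$-cylinders has measure $(\varepsilon+3l)/4^{N+1}$ with $\varepsilon\in\{0,1\}$ and $l\in\mathbb Z$. Since $2\cdot4^N\equiv2\pmod 3$, this is never $\frac12$. But $\frac14\in S(\mu)$, so $S(\mu)$ is not group-like.

\begin{thebibliography}{99}

\bibitem{Akin}
E.~Akin, Good measures on Cantor space, Trans. Amer. Math. Soc. \textbf{357} (2005), 2681--2722.

\bibitem{BH}
S.~Bezuglyi and D.~Handelman, Measures on Cantor sets: the good, the ugly, the bad, Trans. Amer. Math. Soc. \textbf{366} (2014), 6247--6311; arXiv:1201.1953.

\bibitem{BK}
S.~Bezuglyi and O.~Karpel, Homeomorphic measures on stationary Bratteli diagrams, J. Funct. Anal. \textbf{261} (2011), 3519--3548. Statement numbers and descriptions of proofs refer to the preprint arXiv:1008.0850.

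\bibitem{BK2}
S.~Bezuglyi and O.~Karpel, Bratteli diagrams: structure, measures, dynamics, arXiv:1503.03360.

\bibitem{BKMS}
S.~Bezuglyi, J.~Kwiatkowski, K.~Medynets and B.~Solomyak, Invariant measures on stationary Bratteli diagrams, Ergodic Theory Dynam. Systems \textbf{30} (2010), 973--1007.

\bibitem{Effros}
E.~G.~Effros, Dimensions and $C^*$-Algebras, CBMS Regional Conference Series in Mathematics 46, Amer. Math. Soc., 1981.

\bibitem{GW}
E.~Glasner and B.~Weiss, Weak orbit equivalence of Cantor minimal systems, Internat. J. Math. \textbf{6} (1995), 559--579.

\bibitem{H}
D.~Handelman, Good measures for non-simple dimension groups, arXiv:1309.7424.

\bibitem{K1}
O.~Karpel, Infinite measures on Cantor spaces, arXiv:1102.1072.

\bibitem{K2}
O.~Karpel, Good measures on locally compact Cantor sets, arXiv:1204.0027.

\bibitem{LM}
D.~Lind and B.~Marcus, An Introduction to Symbolic Dynamics and Coding, Cambridge University Press, 1995.

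\bibitem{OU}
J.~C.~Oxtoby and S.~M.~Ulam, Measure-preserving homeomorphisms and metrical transitivity, Ann. of Math. \textbf{42} (1941), 874--920.

\end{thebibliography}
\end{document}
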